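# The Browder bracket is the Gerstenhaber bracket: a computation in arity zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sakai proved that Bousfield's homology spectral sequence for a multiplicative operad identifies the Browder operation of the McClure–Smith action with the Gerstenhaber bracket. We give a short proof. By naturality it suffices to compare two classes in one universal complex. That complex has the homology of a circle, detected in arity zero, where the Gerstenhaber bracket has just two terms.

## 1. Introduction

Let $O$ be a nonsymmetric topological operad with multiplication. McClure and Smith [MS] constructed an action of an $E_2$ operad on the homotopy totalization $\widetilde{\mathrm{Tot}}\,O$, whose homology therefore carries a Browder bracket. Bousfield's spectral sequence [Bo] for this homology has as its $E^2$ page the Hochschild homology of $H_*O$, which carries the Gerstenhaber bracket [GV, Tu].

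**Previous results.** Salvatore [Sal1, Proposition 22] stated without proof that the two structures agree. Sakai proved the agreement of the brackets [Sak, Theorems 2.3 and 4.6]. Later work [Mo, ST] quotes these two sources, and I know of no other proof. Sakai's proof has four parts:

1. Write a piecewise formula, in every arity, for a circle of operations on the strict totalization, and check that it is continuous and cosimplicial.
2. Subdivide each $\Delta^1\times\Delta^l$ into products of simplices.
3. Compute the orientation of each piece, and match the pieces with the terms of the Gerstenhaber bracket.
4. Pass from the strict totalization to the homotopy totalization.

**What is new.** The contribution is a proof that needs none of these steps. It constructs no loop of operations, subdivides nothing, and works directly on the homotopy totalization. Its geometric content is one observation about words in two letters (Lemma 3) and the fact that $\Delta^1\to\Delta^1/\partial\Delta^1$ is a fundamental cycle.

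The argument treats the product at the same time, and it gives the identity before passing to associated graded groups. That identity holds over any commutative ring, with no hypothesis on convergence, fibrancy or $O(0)$. Sakai's main theorem is Corollary 5.

**What is used.** We use the definitions of the two structures, the Leibniz rules in the Hochschild complex, and the homotopy invariance of homotopy limits and colimits. We use no result of [Sak]. Nor do we use the prismatic subdivision of [MS] or their theorem that the operad is $E_2$.

Arguing from a universal example is classical; for other operations on cosimplicial spaces see [BK, Ha]. The homotopy type found in Lemma 3 is known from [MS, §§12–15], where it is obtained by subdivision. Our map to the circle corresponds to projecting a cactus onto one lobe, as in [Sal2].

## 2. Definitions and statement

Spaces are compactly generated. We write $S$ for singular chains over a commutative ring and $\times$ for the shuffle product, which is natural, associative and graded commutative. A space is also regarded as a constant cosimplicial space.

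### The total complex

For a cosimplicial space $X$, put
$$T(X)_n=\prod_{p\ge0}S_{n+p}(X^p),\qquad Dx=\partial x-(-1)^{|x|}\delta x,\qquad \delta=\sum_i(-1)^i d^i_* .$$
Here $|x|=n$ is the total degree, and the component $x_p$ has *arity* $p$. The subcomplexes $F_pT(X)$ of elements supported in arities $\ge p$ define Bousfield's spectral sequence. The next lemma is standard.

**Lemma 1.** (a) *A levelwise weak equivalence induces a quasi-isomorphism on every $F_pT$, in particular on $T=F_0T$.*

(b) *For a space $Z$, the map $T(Z)\to S(Z)$, $x\mapsto x_0$, is a quasi-isomorphism.*

*Proof.* (a) The mapping cone is a product of exact columns indexed by $p,p+1,\dots$. A primitive of any cycle is therefore constructed one column at a time.

(b) Here $\delta$ is zero in even arities and the identity in odd arities. So the kernel of this surjection is a product of cones of isomorphisms. ∎

### The algebraic operations

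A multiplicative operad $O$ has an associative element $\mu\in O(2)$ with a unit in $O(0)$. It is a cosimplicial space with $O^p=O(p)$. The cofaces of $x\in O(p)$ are, in order,
$$\mu\circ_2x,\quad x\circ_1\mu,\ \dots,\ x\circ_p\mu,\quad \mu\circ_1x,$$
and the codegeneracies insert the unit.

The shuffle product makes $S(O)$ an operad. For $x,y\in T(O)$ of arities $p,r$, define
$$
\begin{aligned}
x\smile y&=(-1)^{p|y|}\mu(x,y),\\
x\circ y&=\sum_{i=1}^p(-1)^{(i-1)(r-1)+(p-1)(|y|+r)}\,x\circ_i y,\\
[x,y]&=x\circ y-(-1)^{(|x|+1)(|y|+1)}\,y\circ x .
\end{aligned}\tag{1}
$$
These formulas extend to all of $T(O)$, since only finitely many terms contribute to each arity. They are the cup product and bracket of [GV], with Koszul signs. One has $D=\partial+[\mu,-]$ and the usual Leibniz rules
$$
\begin{aligned}
D(x\smile y)&=Dx\smile y+(-1)^{|x|}x\smile Dy,\\
D[x,y]&=[Dx,y]+(-1)^{|x|+1}[x,Dy].
\end{aligned}\tag{2}
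$$
The same formulas, applied to the operad $H_*O$, define the Gerstenhaber structure on its Hochschild homology $HH(H_*O)$.

### The homotopy totalization and the comparison map

As in [MS, §15], let $\pi:Q\to\Delta^\bullet$ be a cofibrant replacement for the model structure with levelwise weak equivalences and fibrations. Each $Q^p$ is cofibrant and contractible, and
$$\widetilde{\mathrm{Tot}}\,X=\mathrm{Hom}(Q,X)$$
is the space of cosimplicial maps. For a simplicial space $K$, write $K\otimes Q=\int^pK_p\times Q^p$.

These two functors compute homotopy limits and colimits. We use this in the following standard form (see [Hi, Chapter 18]).

* **(H1)** $\mathrm{Hom}(Q,-)$ takes levelwise weak equivalences to weak equivalences.
* **(H2)** So does $-\otimes Q$, on levelwise cofibrant simplicial spaces. For a simplicial set $K$, the map $K\otimes Q\to K\otimes\Delta^\bullet=|K|$ is a weak equivalence.

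The identity simplices $\iota_p\in S_p(\Delta^p)$ form a cycle $\iota\in T(\Delta^\bullet)_0$. By Lemma 1(a) there is a cycle $z\in T(Q)_0$, unique up to boundaries, with $\pi_*z$ homologous to $\iota$. Evaluation defines a chain map, natural in $X$:
$$\varphi:S(\widetilde{\mathrm{Tot}}\,X)\to T(X),\qquad \varphi(\xi)_p=\mathrm{ev}_*(\xi\times z_p).$$
The same formula with $(\Delta^\bullet,\iota)$ in place of $(Q,z)$ is Bousfield's map $\varphi_B:S(\mathrm{Tot}\,X)\to T(X)$.

### The topological operations

We recall the McClure–Smith action in the notation of Batanin and Berger. Multiplicative operads are the algebras over a coloured operad $L$ in sets, whose colours are the arities and whose unary operations form the simplex category. See [BB, §2.2, Remark 2.13, Proposition 2.14], which reformulates [MS, Proposition 10.3].

The set $L(p,r;l)$ of binary operations $O(p)\times O(r)\to O(l)$ consists of the words with

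* $p+1$ letters $\mathtt a$, $r+1$ letters $\mathtt b$, and $l$ bars;
* no subsequence $\mathtt{abab}$ or $\mathtt{baba}$.

It is simplicial in $p$ and in $r$, by deleting or doubling the corresponding letters. It is cosimplicial in $l$, by operators that change only the bars.

To evaluate a word on $(x,y)$, read the $\mathtt a$'s as the parentheses and commas of $x(-,\dots,-)$, or as $x$ itself if $p=0$. Read the $\mathtt b$'s likewise for $y$, the bars as inputs, and juxtaposition as multiplication. For example, $\mathtt a|\mathtt{ab}|\mathtt{ba}$ gives $x(-,y(-))=x\circ_2y$. Every term in (1) is given by a word. In particular,
$$\mathtt{aba}\in L(1,0;0)\ \text{ gives }\ x\circ_1y,\qquad \mathtt{bab}\in L(0,1;0)\ \text{ gives }\ y\circ_1x.$$

Put
$$W^l=\int^{p,r}L(p,r;l)\times Q^p\times Q^r,\qquad \mathcal D=\widetilde{\mathrm{Tot}}\,W,\qquad Y=\widetilde{\mathrm{Tot}}\,O,$$
and define a cosimplicial map
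$$\theta:Y\times Y\times W\to O,\qquad \theta(f,g,[w,u,v])=w(f(u),g(v)).$$
By definition [MS, §§4, 15], $\mathcal D$ is the space of binary operations of the McClure–Smith operad. It acts by
$$\gamma:Y\times Y\times\mathcal D\to Y,\qquad \gamma(f,g,h)(u)=\theta(f,g,h(u)).\tag{3}$$

As we shall see again below, $\mathcal D$ is weakly equivalent to a circle. Let $\mathrm{pt}$ be the class of a point and $\sigma$ a generator of $H_1(\mathcal D;\mathbb Z)$. The Pontryagin product and the Browder bracket [Co] are
$$\xi\cdot\eta=\gamma_*(\xi\times\eta\times\mathrm{pt}),\qquad \lambda(\xi,\eta)=(-1)^{|\eta|}\gamma_*(\xi\times\eta\times\sigma).$$

**Theorem 2.** *For one of the two choices of $\sigma$, the following holds. For every multiplicative operad $O$ and all $\xi,\eta\in H_*(\widetilde{\mathrm{Tot}}\,O)$,*
$$\varphi(\xi\cdot\eta)=\varphi\xi\smile\varphi\eta,\qquad \varphi\,\lambda(\xi,\eta)=[\varphi\xi,\varphi\eta]\qquad\text{in }H_*T(O).$$

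Other conventions for $D$, $\lambda$ and (1) introduce signs depending only on degrees and arities. For instance, the convention followed in [Sak] has $p-i$ in place of $i-1$ in (1), which multiplies the bracket by $(-1)^{(p-1)(r-1)}$. Sakai's theorem is stated up to such signs.

## 3. Proof of Theorem 2

### Step 1. The cosimplicial space $W$ is levelwise a circle

The $p+1$ letters $\mathtt a$ of a word determine $p+1$ *gaps*. There are $p$ inner gaps, and one outer gap consisting of everything before the first $\mathtt a$ or after the last. Excluding $\mathtt{abab}$ and $\mathtt{baba}$ says exactly that

> *all the $\mathtt b$'s lie in a single gap.*

Let $C=\Delta[1]/\partial\Delta[1]$ and $S^1=|C|$. A $p$-simplex of $C$ is a monotone map $[p]\to[1]$, with the two constant maps identified. So $C_p$ is the set of gaps. Explicitly, the gap $c(w)\in C_p$ containing the $\mathtt b$'s is obtained by choosing any $\mathtt b$ and labelling the $\mathtt a$'s before it by $0$ and those after it by $1$.

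The function $c$ commutes with the simplicial operators on the $\mathtt a$'s. It is unchanged by the operators on the $\mathtt b$'s and on the bars. It therefore defines a cosimplicial map
$$\rho:W\to S^1,\qquad \rho[w,u,v]=[c(w),\pi u].$$

**Lemma 3.** *The map $\rho$ is a levelwise weak equivalence.*

*Proof.* Fix $l$. Erasing the $\mathtt b$'s from $w$ leaves a word $\bar w$ in $\mathtt a$'s and bars. Counting the bars before each $\mathtt a$ identifies $\bar w$ with a monotone map $[p]\to[l]$. Consider the map, simplicial in $p$,
$$L(p,\bullet\,;l)\to(\Delta[l]\times C)_p,\qquad w\mapsto(\bar w,c(w)).$$

Fix $\bar w$ and a gap. The gap offers $j+1\ge1$ places for inserting letters, ordered from left to right. Inserting $r+1$ letters $\mathtt b$ there amounts to choosing a monotone map $[r]\to[j]$. So each fibre is a standard simplex $\Delta[j]$.

Since $\Delta[j]\otimes Q=Q^j$ is contractible, the map
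$$K_p:=L(p,\bullet\,;l)\otimes Q\longrightarrow(\Delta[l]\times C)_p$$
is a weak equivalence of cofibrant spaces for each $p$. By (H2), all the maps in
$$W^l=K\otimes Q\to(\Delta[l]\times C)\otimes Q\to\Delta^l\times S^1\to S^1$$
are weak equivalences. Their composite is $\rho$. ∎

By Lemmas 1 and 3, the map
$$\kappa:T(W)\to S(S^1),\qquad \kappa(x)=\rho_*x_0,$$
is a quasi-isomorphism. Thus **a homology class of $T(W)$ is determined by its component in arity zero.**

Next choose $q\in Q^0$ and define $\varepsilon:\mathcal D\to S^1$ by $\varepsilon(h)=\rho h(q)$. Since $[0]$ is terminal in the simplex category, $\varepsilon$ factors as
$$\mathrm{Hom}(Q,W)\to\mathrm{Hom}(Q,S^1)=\mathrm{Map}(Q^0,S^1)\to S^1.$$
It is a weak equivalence, by (H1) and the contractibility of $Q^0$. Let $[S^1]$ be the class of the quotient map $\omega:\Delta^1\to S^1$, and choose $\sigma$ so that $\varepsilon_*\sigma=[S^1]$.

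The chain $z_0$ has augmentation $1$, so it is homologous to $q$. Hence
$$\kappa\varphi=\varepsilon_*\quad\text{on }H_*(\mathcal D).\tag{4}$$

### Step 2. The universal case

The free multiplicative operad on a cosimplicial space $A$ is given by the usual formula for a free $L$-algebra:
$$P(l)=\coprod_{k\ge0}\Big(\int^{p_1,\dots,p_k}L(p_1,\dots,p_k;l)\times A^{p_1}\times\dots\times A^{p_k}\Big)\Big/\Sigma_k .$$
Take $A=Q\sqcup Q$. Then $W$ is the summand of $P$ in which each copy of $Q$ occurs exactly once.

Let $z',z''\in T(P)_0$ be the two copies of $z$. By (2), the elements
$$z'\smile z''\qquad\text{and}\qquad [z',z'']=z'\circ z''+z''\circ z'$$
are cycles. By (1), they lie in the subcomplex $T(W)$.

**Lemma 4.** *In $H_*T(W)$ we have $\varphi(\mathrm{pt})=z'\smile z''$ and $\varphi(\sigma)=[z',z'']$.*

*Proof.* By (4), it suffices to show that $\kappa$ takes these two cycles to the class of a point and to $[S^1]$. The first assertion holds because $(z'\smile z'')_0=\mu(z'_0,z''_0)$ has augmentation $1$.

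For the second, (1) gives
$$[z',z'']_0=z'_1\circ_1z''_0+z''_1\circ_1z'_0 .$$
The two terms come from the words $\mathtt{aba}$ and $\mathtt{bab}$. Now $\rho[\mathtt{aba},u,v]=\omega(\pi u)$, while $\rho[\mathtt{bab},u,v]$ is the base point. So $\kappa[z',z'']$ is homologous to $\omega_*\pi_*z_1$.

Since $z$ is a cycle, $\partial\pi_*z_1=\delta\iota_0=\partial\iota_1$. Thus $\pi_*z_1-\iota_1$ is a cycle in $\Delta^1$, and hence a boundary. Therefore $\kappa[z',z'']$ is homologous to $\omega_*\iota_1$, which represents $[S^1]$. ∎

### Step 3. Naturality

Let $\xi,\eta\in S(Y)$ be cycles of degrees $m,n$. Define
$$\Theta:T(W)\to T(O),\qquad \Theta(x)_l=\theta_*(\xi\times\eta\times x_l).$$
Then $D\Theta=(-1)^{m+n}\Theta D$, so $\Theta$ passes to homology.

On the topological side, (3) and the associativity of $\times$ give $\varphi\gamma_*(\xi\times\eta\times\zeta)=\Theta\varphi(\zeta)$ for every $\zeta\in S(\mathcal D)$. Thus
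$$\varphi(\xi\cdot\eta)=\Theta\varphi(\mathrm{pt}),\qquad \varphi\,\lambda(\xi,\eta)=(-1)^n\,\Theta\varphi(\sigma).\tag{5}$$

On the algebraic side, let $w\in L(p,r;l)$. Moving $z_p$ past $\eta$ in $\xi\times z_p\times\eta\times z_r$ gives
$$w\big(\varphi(\xi)_p,\varphi(\eta)_r\big)=(-1)^{pn}\,\Theta\big(w(z'_p,z''_r)\big).$$
Replacing $(z',z'')$ by $(\varphi\xi,\varphi\eta)$ in (1) changes the sign in $\smile$ by $(-1)^{pn}$ and the signs in $\circ$ by $(-1)^{(p-1)n}$. Hence
$$\varphi\xi\smile\varphi\eta=\Theta(z'\smile z''),\qquad \varphi\xi\circ\varphi\eta=(-1)^n\,\Theta(z'\circ z'').\tag{6}$$
Symmetrically, $\varphi\eta\circ\varphi\xi=(-1)^{m+mn}\Theta(z''\circ z')$, where $(-1)^{mn}$ comes from interchanging $\xi$ and $\eta$. Since $-(-1)^{(m+1)(n+1)+m+mn}=(-1)^n$, we obtain
$$[\varphi\xi,\varphi\eta]=(-1)^n\,\Theta[z',z''].\tag{7}$$

Lemma 4 and equations (5)–(7) prove Theorem 2. ∎

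## 4. Sakai's formulation

Let $R:O\to RO$ be a Reedy fibrant replacement of the cosimplicial space $O$. There are weak equivalences
$$\widetilde{\mathrm{Tot}}\,O\xrightarrow{\ R\ }\widetilde{\mathrm{Tot}}\,RO\xleftarrow{\ j\ }\mathrm{Tot}\,RO,$$
where $j$ is precomposition with $\pi$.

Sakai assumes Bousfield's convergence conditions [Bo, Theorem 3.2]. Their only role is to ensure that $\varphi_B:H_*(\mathrm{Tot}\,RO)\to H_*T(RO)$ and the canonical map $\mathrm{gr}\,H_*T(RO)\to E^\infty$ are isomorphisms. The Browder bracket is then transported to $H_*T(RO)$ along $\varphi_B\,j_*^{-1}R_*$.

**Corollary 5** ([Sak, Theorem 2.3]). *Under these conditions the transported Browder bracket maps $F_p\otimes F_r$ into $F_{p+r-1}$. The bracket it induces on $\mathrm{gr}\,H_*T(RO)\cong E^\infty$ is the one inherited from the Gerstenhaber bracket on $E^2=HH(H_*O)$. The same holds for the products, with $F_{p+r}$ in place of $F_{p+r-1}$.*

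*Proof.* On homology $\varphi j_*=\varphi_B$, because $\pi_*z$ is homologous to $\iota$. Also $\varphi R_*=R_*\varphi$ by naturality. So the transporting isomorphism is $R_*\varphi$.

By Lemma 1(a), $R_*$ identifies $H_*T(O)$ with $H_*T(RO)$ as filtered modules. It also identifies the two spectral sequences from $E^1$ on. Under these identifications, Theorem 2 says that the transported operations are those induced by (1) on $H_*T(O)$.

The operations (1) satisfy the Leibniz rules (2), and
$$[F_p,F_r]\subset F_{p+r-1},\qquad F_p\smile F_r\subset F_{p+r}.$$
As for any pairing of filtered complexes, they induce operations on every page and on $\mathrm{gr}\,H_*T(O)$, computed on representatives. On $E^1=H_*O$ these are given by (1), so on $E^2$ they are the Gerstenhaber operations.

Finally, the canonical map $\mathrm{gr}\,H_*T(O)\to E^\infty$ sends the class of a cycle to the class of the same cycle. It therefore preserves both operations. ∎

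## References

[BB] M. A. Batanin and C. Berger, *The lattice path operad and Hochschild cochains*, Contemp. Math. 504 (2009), 23–52; arXiv:0902.0556.

[Bo] A. K. Bousfield, *On the homology spectral sequence of a cosimplicial space*, Amer. J. Math. 109 (1987), 361–394.

[BK] A. K. Bousfield and D. M. Kan, *A second quadrant homotopy spectral sequence*, Trans. Amer. Math. Soc. 177 (1973), 305–318.

[Co] F. R. Cohen, *The homology of $\mathcal C_{n+1}$-spaces, $n\ge0$*, in: The Homology of Iterated Loop Spaces, Lecture Notes in Math. 533, Springer, 1976.

[GV] M. Gerstenhaber and A. A. Voronov, *Homotopy G-algebras and moduli space operad*, Internat. Math. Res. Notices 1995, no. 3, 141–153.

[Ha] P. Hackney, *Homology operations and cosimplicial iterated loop spaces*, Homology Homotopy Appl. 16 (2014), 1–25.

[Hi] P. S. Hirschhorn, *Model Categories and Their Localizations*, Math. Surveys Monogr. 99, Amer. Math. Soc., 2003.

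[MS] J. E. McClure and J. H. Smith, *Cosimplicial objects and little $n$-cubes, I*, Amer. J. Math. 126 (2004), 1109–1153; arXiv:math/0211368.

[Mo] S. Moriya, *Multiplicative formality of operads and Sinha's spectral sequence for long knots*, arXiv:1210.0996.

[Sak] K. Sakai, *Poisson structures on the homology of the space of knots*, Geom. Topol. Monogr. 13 (2008), 463–482; arXiv:math/0608326.

[Sal1] P. Salvatore, *Knots, operads and double loop spaces*, Int. Math. Res. Not. 2006, Art. ID 13628; arXiv:math/0608490.

[Sal2] P. Salvatore, *The topological cyclic Deligne conjecture*, arXiv:0806.3904.

[ST] P. A. Songhafouo Tsopméné, *Formality of Sinha's cosimplicial model for long knots spaces and the Gerstenhaber algebra structure of homology*, arXiv:1210.2561.

[Tu] V. Tourtchine, *On the homology of the spaces of long knots*, arXiv:math/0105140.
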